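# A short proof of the Guo–Loeper theorem on path-dependent optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Guo and Loeper states that semimartingale optimal transport under path-dependent constraints is dual to a problem over smooth supersolutions of a path-dependent Hamilton–Jacobi–Bellman equation. We prove this duality by one Hahn–Banach separation in the supremum norm. An explicit test function, built from a moving average and a running maximum, forces the separating functional to be a measure. We then derive the other three parts of their theorem. In particular, uniqueness of the viscosity solution follows without a cited comparison theorem and without their additional technical assumption.

## 1. The theorem

### Setting

Let $\Omega=C([0,1];\mathbb R^d)$, with the supremum norm, canonical process $X$ and canonical filtration $(\mathcal F_s)$. Let $\Omega_s$ be the set of paths stopped at time $s$. The set $\Lambda=\{(s,x):x\in\Omega_s\}$ is closed in $[0,1]\times\Omega$. For a function $g$ on $\Lambda$, write $g(s,\omega)=g(s,\omega_{\cdot\wedge s})$ and $g_s=g(s,X)$. Let $U=\mathbb R^d\times\mathbb S^d$, where $\mathbb S^d$ denotes the symmetric matrices, and write $u=(\alpha,\beta)$ for its points.

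Fix $t\in[0,1]$ and a probability $\rho$ on $\Omega_t$. Let $\mathcal P_t(\rho)$ be the set of laws $P$ on $\Omega$ such that:

- $X_{\cdot\wedge t}$ has law $\rho$;
- for some progressive process $u_s=(\alpha_s,\beta_s)$ with $E^P\int_t^1|u_s|\,ds<\infty$, the process $X-X_t-\int_t^\cdot\alpha_s\,ds$ is a martingale on $[t,1]$ with bracket $\int_t^\cdot\beta_s\,ds$.

We call $u_s$ the characteristics of $P$. Under (A) below, dropping their integrability would add only laws of infinite cost.

An element of $C_t^{1,2}$ is a function $\phi\in C_b(\Lambda)$, together with bounded continuous functions $\partial_s\phi,\nabla\phi,\nabla^2\phi$ on $\Lambda$, such that
$$d\phi_s=\partial_s\phi\,ds+\nabla\phi\cdot dX_s+\tfrac12\nabla^2\phi:d\langle X\rangle_s\qquad\text{on }[t,1]$$
under every such law, for every $\rho$. Put
$$D\phi=(\nabla\phi,\tfrac12\nabla^2\phi),\qquad L^u\phi=\partial_s\phi+u\cdot D\phi .$$

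We assume throughout:

**(A)** The cost $H:\Lambda\times U\to(-\infty,\infty]$ is lower semicontinuous, convex in $u$, and not identically $+\infty$. For some $\kappa>0$, $p>1$ and $C$, we have $H(z,u)\ge\kappa|u|^p-C$.

Let $H^*$ be the convex conjugate in $u$, and write $H_s=H(s,X,u_s)$. Define
$$\mathcal H\phi=\partial_s\phi+H^*(\cdot,D\phi)=\sup_u\big(L^u\phi-H(\cdot,u)\big).$$
For $\psi\in C_b(\Omega)$, define the supersolutions and the control value by
$$\mathcal S_t(\psi)=\{\phi\in C_t^{1,2}:\ \phi_1\ge-\psi,\ \mathcal H\phi\le0\},\qquad J_\psi(t,\rho)=\sup_{P\in\mathcal P_t(\rho)}E^P\Big[-\psi-\int_t^1H_s\,ds\Big].$$

Let $F:C_b(\Omega)\to(-\infty,\infty]$ be convex and finite somewhere, and put $F^*(P)=\sup_\psi(E^P\psi-F(\psi))$. The primal and dual values are
$$V=\inf_{P\in\mathcal P_t(\rho)}\Big(F^*(P)+E^P\int_t^1H_s\,ds\Big),\qquad \mathcal V=\sup_{\psi\in\operatorname{dom}F,\ \phi\in\mathcal S_t(\psi)}\big(-F(\psi)-\rho(\phi_t)\big).$$
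For a closed convex constraint $P\in\mathcal N$, take $F$ to be the support function of $\mathcal N$. To restrict $\psi$ to a convex set $\mathcal N^*$, set $F=+\infty$ outside $\mathcal N^*$.

The last two parts of the theorem use Assumption 3.14 of [GL]:

**(B)** The domain of $H$ is $\Lambda\times U_0$, where $U_0$ is compact and $\beta$ is positive definite on $U_0$. Both $\psi$ and $H|_{\Lambda\times U_0}$ are bounded and uniformly continuous.

A *semifiltration* is a family of $\sigma$-algebras $\mathcal G_s\subseteq\mathcal F_s$ such that $\mathcal G_s\subseteq\mathcal G_t\vee\sigma(X_r-X_t:t\le r\le s)$ whenever $t<s$.

**Theorem** (cf. [GL, Theorems 3.1 and 3.6]).

**(i) Duality.** We have $V=\mathcal V$, and $V$ is attained if it is finite. Moreover,
$$J_\psi(t,\rho)=\inf_{\phi\in\mathcal S_t(\psi)}\rho(\phi_t)=\int J_\psi(t,\delta_x)\,\rho(dx).\tag{1}$$
In particular, $V=\sup_{\psi\in\operatorname{dom}F}(-F(\psi)-J_\psi(t,\rho))$.

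**(ii) Optimal laws.** Let $V<\infty$, let $P$ be optimal, and let $(\psi^n,\phi^n)$ be a maximising sequence for $\mathcal V$. Then $\phi_1^n+\psi^n\to0$ in $L^1(P)$ and $\mathcal H\phi^n\to0$ in $L^1(ds\otimes P)$. Suppose also that $H$ is strongly convex: for some $c>0$,
$$H(z,u')\ge H(z,u)+q\cdot(u'-u)+c|u'-u|^2\qquad\text{whenever }q\in\partial_uH(z,u).$$
Then $\nabla H^*(\cdot,D\phi^n)$ converges in $L^2(ds\otimes P)$ to the characteristics of $P$.

**(iii) The equation.** Under (B), the function $J(t,x)=J_\psi(t,\delta_x)$ is bounded and uniformly continuous. It is the unique viscosity solution, in the sense of [ETZ1], of $\mathcal HJ=0$, $J_1=-\psi$.

**(iv) Dimension reduction.** Assume (B). Let $(\mathcal G_s)$ be a semifiltration such that $\psi$ is $\mathcal G_1$-measurable and each $H(s,\cdot,u)$ is $\mathcal G_s$-measurable. Then $J_t$ is $\mathcal G_t$-measurable. If $H$ is strictly convex on $U_0$ and $\phi\in C_0^{1,2}$ solves the equation classically, then $\nabla H^*(t,\cdot,D\phi_t)$ is $\mathcal G_t$-measurable for $t<1$.

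This statement makes two corrections to the printed one. First, [GL] assumes semicontinuity of $H$ only in $u$. Second, it allows $t=1$ in the last assertion. Section 6 shows that the theorem is false without either correction. It also identifies the dual value for every cost allowed in [GL].

### Previous work

Duality under marginal constraints is due to Mikami and Thieullen [MT] and to Tan and Touzi [TT]. Hou and Liu [HL] give a recent general version. Their Fenchel–Moreau argument yields a control problem as the dual. It does not yield the smooth path-dependent supersolutions in (1). Duality with smooth supersolutions is known in Markovian settings, for example from Fleming and Vermes [FV], Huesmann and Trevisan [HT], and Chassagneux, Crépey, Loeper and Ruelland [CCLR].

The only proof of the path-dependent theorem that I know is that of [GL], whose method Guo and Obłój [GO] adapt to American options. It applies the Fenchel–Rockafellar theorem on a product of six function spaces with the strict topology. It introduces and then removes slack terms, and it computes the conjugate of an integral functional on vector measures. The continuity hypothesis of the Fenchel–Rockafellar theorem fails in that topology (Section 6). For (iii), [GL] appeals to Ekren, Touzi and Zhang [ETZ1, ETZ2], and needs a further hypothesis, Assumption 3.16, for uniqueness.

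### What is new

- The duality is proved by one separation in one space $C_b$. No strict topology, slack terms or conjugates of integral functionals are needed. The new ingredient is the test function of Lemma 2, which handles the non-compactness of path space.
- Part (iii) is deduced from the duality, and Assumption 3.16 is removed. This improvement was anticipated in [GL, Remark 3.18] and in [ETZ2].
- Part (iv) is reduced to Fubini's theorem.

The linear-programming viewpoint is that of [FV]. Combining Hahn–Banach with Daniell–Stone is a familiar technique in robust finance [CKT, BKPT]. The cancellation of the running-maximum term in Lemma 2 is the device behind the Azéma–Yor martingales [AY]. Step 3 of Section 3 reproves a form of [GL, Lemma 3.4], and the proof of (ii) is that of [GL].

## 2. Two lemmas

We use the Daniell–Stone theorem in the following form. Let $S$ be a metric space and $\ell$ a positive linear functional on $C_b(S)$. If $\ell(f_n)\to0$ whenever $f_n\downarrow0$ pointwise, then $\ell$ is integration against a Borel measure.

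**Lemma 1 (minimax).** Let $S$ be a metric space. Let $\mathcal C$ be a convex set of lower semicontinuous functions $S\to(-\infty,\infty]$, each bounded below. Suppose that:

- for some $v\in\mathbb R$, every $G\in\mathcal C$ has $\inf G\le v$;
- there are $G_n\in\mathcal C$, with a common lower bound $-c$, such that every sequence $(x_n)$ with $\sup_nG_n(x_n)<\infty$ has a cluster point.

Then some Borel probability $Q$ satisfies $\int G\,dQ\le v$ for all $G\in\mathcal C$.

*Proof.* The convex set $A=\{g\in C_b(S):g\le G\text{ for some }G\in\mathcal C\}$ is disjoint from the open convex set $O=\{g\in C_b(S):\inf g>v\}$. By Hahn–Banach, some nonzero continuous linear functional $\ell$ satisfies $\sup_A\ell\le\inf_O\ell$. Since $O$ is stable under adding nonnegative functions, $\ell$ is positive. Normalise it so that $\ell(1)=1$. Then $\ell\le v$ on $A$.

Let $f_n\downarrow0$ in $C_b(S)$, and let $k>0$. We claim that $kf_n-1-c\le G_n$ for some $n$. Otherwise there are points $x_n$ with
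$$-c\le G_n(x_n)<kf_n(x_n)-1-c .$$
Then $G_n(x_n)$ is bounded, and $f_m(x_n)>1/k$ for $m\le n$. A cluster point $x$ satisfies $f_m(x)\ge1/k$ for every $m$, a contradiction.

Hence $\lim_n\ell(f_n)\le(v+1+c)/k$ for every $k$, so $\ell$ is given by a probability $Q$. Each $G\in\mathcal C$ is an increasing limit of bounded continuous functions, and these lie in $A$. Monotone convergence gives $\int G\,dQ\le v$. ∎

**Lemma 2 (barrier).** For every $\varepsilon>0$, there are a nonnegative $B\in C_t^{1,2}$ and a compact set $K\subset\Omega$ such that
$$\rho(B_t)\le\varepsilon,\qquad L^uB\le\varepsilon(1+|u|^p),\qquad B(s,x)<1/\varepsilon\ \Longrightarrow\ \operatorname{dist}(x,K)\le2\varepsilon .$$

*Proof.* Take a smooth nondecreasing $h:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[\varepsilon,\infty)$. Put $f(y)=h(|y|)$. For a constant $\lambda>0$ chosen below, set $Z_s=0$ for $s\le t$, and let $Z$ solve
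$$Z_s=X_s-X_t-\lambda\int_t^sZ_r\,dr\qquad(s\ge t).\tag{2}$$
Thus $Z$ is the deviation of $X$ from its exponential moving average. Define
$$Y_s=f(Z_s),\qquad M_s=\max_{r\le s}Y_r,\qquad \Phi=(M-Y)^2+3Y .$$
These are all continuous functions on $\Lambda$. Since $(M-Y)\,dM=0$, Itô's formula gives
$$d\Phi=a\,dY+d\langle Y\rangle,\qquad a=3-2(M-Y)\in[1,3].$$
The gradient of $f$ has compact support, so $\Phi\in C_t^{1,2}$. With $k=3|\nabla f|+\frac32|\nabla^2f|+|\nabla f|^2$, we get
$$L^u\Phi=a\,(\alpha-\lambda Z)\cdot\nabla f(Z)+\beta:\big(\tfrac a2\nabla^2f+\nabla f\,\nabla f^{\top}\big)(Z)\ \le\ k(Z)|u|-\lambda Z\cdot\nabla f(Z).$$

Since $h'\ge0$, the second derivative $h''$ vanishes wherever $h'$ does. So the nonnegative function $y\cdot\nabla f(y)$ is strictly positive wherever $k(y)>0$. The set
$$\{(y,u):k(y)|u|\ge\varepsilon^2(1+|u|^p)\}$$
is compact because $p>1$. We can therefore choose $\lambda$ so that $\lambda\,y\cdot\nabla f(y)\ge k(y)|u|$ on this set. Then $L^u\Phi\le\varepsilon^2(1+|u|^p)$ everywhere.

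Choose a compact $K_0\subset\Omega_t$ with $\rho(K_0)\ge1-\varepsilon^2$. The function $\theta(s,x)=1\wedge\varepsilon^{-1}\operatorname{dist}(x_{\cdot\wedge t},K_0)$ belongs to $C_t^{1,2}$, with zero derivatives. Put
$$B=(\Phi+\theta)/\varepsilon,\qquad K=K_0+\{\lambda\varepsilon\text{-Lipschitz paths starting at }0\}.$$
The set $K$ is compact by Arzelà–Ascoli, and the first two inequalities hold.

Finally, let $B(s,x)<1/\varepsilon$. Then $\theta<1$ and $\Phi<1$ at $(s,x)$. If $M_s=1$ we would have $\Phi=1+Y+Y^2\ge1$. So $M_s<1$, and hence $|Z|<\varepsilon$ on $[0,s]$. By (2), $x$ is the sum of $x_{\cdot\wedge t}$, a $\lambda\varepsilon$-Lipschitz path starting at $0$, and $Z_{\cdot\wedge s}$. Hence $\operatorname{dist}(x,K)\le2\varepsilon$. ∎

## 3. Proof of (i) and (ii)

The case $t=1$ is trivial, so let $T=1-t>0$. For $P\in\mathcal P_t(\rho)$ and $\phi\in C_t^{1,2}$, Itô's formula gives
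$$E^P\phi_1-\rho(\phi_t)=E^P\int_t^1L^{u_s}\phi_s\,ds.\tag{3}$$
If $\phi\in\mathcal S_t(\psi)$, it follows that $-\rho(\phi_t)\le E^P[\psi+\int_t^1H_s\,ds]$. Thus $\mathcal V\le V$. Also $\mathcal V>-\infty$, because $\|\psi\|_\infty+C(1-s)$ is a supersolution.

It remains to assume $\mathcal V<\infty$ and to find a law whose primal objective is at most $\mathcal V$. On $S=\Omega\times\Lambda\times U$, consider the functions
$$G(\omega,z,u)=\psi(\omega)-\gamma+\phi_1(\omega)-\rho(\phi_t)+T\big(H(z,u)-L^u\phi(z)\big),$$
where $\phi\in C_t^{1,2}$ is arbitrary and $F(\psi)\le\gamma<\infty$. By (A), they form a convex set of lower semicontinuous functions, each bounded below. We check the two hypotheses of Lemma 1.

**Step 1: $\inf G\le\mathcal V$.** Put $a=\inf(\psi+\phi_1)$ and $b=\inf_{z,u}(H-L^u\phi)$. Both are finite. The function $\tilde\phi=\phi-a-b(1-s)$ belongs to $\mathcal S_t(\psi)$, and
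$$\inf G=-\gamma-\rho(\tilde\phi_t)\le\mathcal V .$$

**Step 2: the sequence $G_n$.** Choose $\varepsilon_j>0$ with $\sum_j\varepsilon_j\le\kappa/4$, and take $B^j,K_j$ from Lemma 2. Fix one pair $(\psi,\gamma)$, and let $G_n$ correspond to $\phi=(2-s)\sum_{j\le n}B^j$. For this $\phi$,
$$\rho(\phi_t)\le\tfrac\kappa2,\qquad L^u\phi\le\tfrac\kappa2(1+|u|^p)-\sum_{j\le n}B^j.$$
Hence, with $c$ independent of $n$,
$$G_n(\omega,z,u)\ge\sum_{j\le n}\big(B^j(1,\omega)+TB^j(z)\big)+\tfrac{T\kappa}2|u|^p-c .$$
Suppose that $G_n(\omega^n,z^n,u^n)$ is bounded. Then $u^n$ is bounded. For all large $j$ and all $n\ge j$, both $\omega^n$ and the path of $z^n$ lie within $2\varepsilon_j$ of $K_j$. So the sequence is totally bounded, and it has a cluster point because $S$ is complete.

**Step 3: the optimal law.** Lemma 1 gives a probability $Q$ on $S$ with $\int G\,dQ\le\mathcal V$ for every $G$. Let $P$ be its marginal on $\Omega$. Taking $\phi=0$ and optimising over $(\psi,\gamma)$ gives
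$$F^*(P)+T\int H\,dQ\le\mathcal V.\tag{4}$$
In particular, $\int|u|^p\,dQ<\infty$. Since $\phi$ may be multiplied by any real number, we also get
$$E^P\phi_1-\rho(\phi_t)=T\int L^u\phi(z)\,dQ\qquad\text{for all }\phi\in C_t^{1,2}.\tag{5}$$
We apply (5) to three kinds of functions.

(a) Take $\phi(s,x)=g(x_{\cdot\wedge t})$ with $g\in C_b(\Omega_t)$. This shows that $X_{\cdot\wedge t}$ has law $\rho$ under $P$.

(b) Take $\phi_s=\int_t^{s\vee t}g_r\,dr$ with $g\in C_b(\Lambda)$, so that $L^u\phi=g$. This gives
$$E^P\int_t^1g_s\,ds=T\int g(z)\,dQ,$$
and the identity extends to nonnegative or integrable Borel $g$. Let $\bar u(z)=E^Q[u\mid z]$, and define $u_s=\bar u(s,X)$. Since $L^u$ is affine in $u$, (5) becomes (3). Conditional Jensen's inequality gives
$$E^P\int_t^1H_s\,ds\le T\int H\,dQ.\tag{6}$$

(c) Fix $r\in[t,1)$, $g\in C_b(\Omega_r)$ and $h\in C_b^2(\mathbb R^d)$. In (3), take $\phi_s=\chi(s)g(X_{\cdot\wedge r})h(X_s)$, where $\chi$ is smooth and nondecreasing, $\chi=0$ on $[0,r]$, and $\chi=1$ on $[r+\delta,1]$. Letting $\delta\downarrow0$ gives
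$$E^P\Big[g(X_{\cdot\wedge r})\Big(h(X_1)-h(X_r)-\int_r^1L^{u_s}h(X_s)\,ds\Big)\Big]=0 .$$
So $h(X)-\int_t^\cdot L^{u_s}h(X_s)\,ds$ is a martingale for every $h\in C_b^2$. As usual, take $h$ equal to $y_i$ and to $y_iy_j$ on large balls. This shows that $X-X_t-\int_t^\cdot\alpha_s\,ds$ is a local martingale with bracket $\int_t^\cdot\beta_s\,ds$. The bracket is integrable, so it is a martingale.

Thus $P\in\mathcal P_t(\rho)$. By (4) and (6), its primal objective is at most $\mathcal V$. **This proves $V=\mathcal V$ and attainment.**

**Formula (1).** For the first equality, take $F=0$ at $\psi$ and $F=+\infty$ elsewhere. In particular, $J_\psi(t,\delta_x)=\inf_{\phi\in\mathcal S_t(\psi)}\phi(t,x)$, which gives "$\ge$" in the second equality.

For "$\le$", recall that an infimum of continuous functions on a separable metric space is the infimum of a countable subfamily. Let $(\phi^k)$ be such a subfamily. For $k\le n$, define the weights
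$$w_k=e^{-N\phi_t^k}\Big/\sum_{j\le n}e^{-N\phi_t^j}.$$
They depend only on $X_{\cdot\wedge t}$, so $\sum_{k\le n}w_k\phi^k\in\mathcal S_t(\psi)$. As $N\to\infty$, the value of this function at time $t$ converges boundedly to $\min_{k\le n}\phi_t^k$. Integrate against $\rho$, and let $n\to\infty$. This proves (i).

**Part (ii).** By (3), the gap $V+F(\psi^n)+\rho(\phi_t^n)$ equals
$$\big(F^*(P)+F(\psi^n)-E^P\psi^n\big)+E^P[\psi^n+\phi_1^n]+E^P\!\int_t^1(-\mathcal H\phi^n)_s\,ds+E^P\!\int_t^1\big(H_s+H^*(s,X,D\phi_s^n)-u_s\cdot D\phi_s^n\big)\,ds .$$
The first term and all the integrands are nonnegative, so each of the four terms tends to zero.

Under strong convexity, the supremum defining $H^*(z,q)$ is attained at the single point $\nabla H^*(z,q)$, and $q$ is a subgradient of $H(z,\cdot)$ there. The last integrand is therefore at least $c\,|u_s-\nabla H^*(s,X,D\phi_s^n)|^2$. ∎

## 4. Proof of (iii)

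### Definitions

We recall the notion of solution from [ETZ1]. Fix $R>0$ and $z=(t,x)$ with $t<1$.

A *rule at $z$* consists of a continuous process $X$ on some filtered probability space and a stopping time $\tau\in[t,1]$ of $X$. The process equals $x$ on $[0,t]$. Afterwards it is a semimartingale with $|\alpha|\le R$ and $\frac12\operatorname{tr}\beta\le R$.

A *test function* $\varphi$ is a continuous function on the stopped paths extending $z$. It has continuous derivatives and satisfies Itô's formula whenever the characteristics are bounded. It *touches $v$ from above at $z$* if $\varphi(z)=v(z)$ and, for some $\mathsf h$,
$$E(v-\varphi)_{\tau\wedge\mathsf h}\le0\qquad\text{for every rule at }z .$$
Here $\mathsf h$ is the minimum of a constant in $(t,1]$ and the exit time of $X-x_t$ from an open convex neighbourhood of $0$. Touching from below reverses the inequality.

A function $v\in C_b(\Lambda)$ is a *viscosity subsolution* if, for some $R$, we have $\mathcal H\varphi(z)\ge0$ whenever $\varphi$ touches $v$ from above at a point $z$. Supersolutions are defined symmetrically. The solutions of [ETZ1] must also be uniformly continuous, but our uniqueness proof does not need this.

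We use two simple observations.

- The viscosity properties restrict to any shorter horizon. To see this, multiply test functions by a cut-off in time.
- A function $\phi\in C_t^{1,2}$ satisfies Itô's formula under every law in $\mathcal P_s(\delta_x)$ with $s\ge t$. For Lipschitz $x$ this is part of the definition. The general case follows by translation and dominated convergence.

Write $E_z^u$ for expectation under the law started at $z$ with constant characteristics $u$.

### Existence

Assume (B). Then $J$ is bounded and $J_1=-\psi$. Translating laws shows that $J(t,\cdot)$ has a modulus of continuity independent of $t$.

Let $P$ be a law of finite cost started at $z=(t,x)$, and let $\tau\in[t,1]$ be a stopping time. We claim that
$$E^P\Big[J_\tau-\int_t^\tau H_s\,ds\Big]\le J(z),\qquad\text{with equality if $P$ is optimal.}\tag{7}$$
By the second observation, each $\phi\in\mathcal S_t(\psi)$ dominates $J$ at all times $s\ge t$. By Itô's formula, the left side of (7) is then at most $\phi(z)$. So (1) gives the inequality. Conversely, the regular conditional laws of $P$ given $\mathcal F_\tau$ have the same characteristics after $\tau$ [SV, Theorem 1.2.10]. Hence $J_\tau\ge E^P[-\psi-\int_\tau^1H_s\,ds\mid\mathcal F_\tau]$, which gives equality for an optimal $P$.

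Apply this argument first to constant $\tau$, for which $J_\tau$ is continuous. An optimal law exists by (i), and $U_0$ is bounded, so (7) shows that $J$ is uniformly continuous in time as well. Then $J_\tau$ is measurable for every $\tau$, and (7) holds in general.

Take $R$ large enough to cover $U_0$. Suppose that $\varphi$ touches $J$ from above at $z$ and that $\mathcal H\varphi(z)<0$. The function $\mathcal H\varphi$ is continuous. Let $P$ be optimal, and let $\tau$ be the exit time from a small ball around $z$. Itô's formula and (7) give
$$E^P\Big[\varphi_\tau-\int_t^\tau H_s\,ds\Big]<J(z)=E^P\Big[J_\tau-\int_t^\tau H_s\,ds\Big],$$
which contradicts the definition of touching.

If $\varphi$ touches $J$ from below and $L^u\varphi(z)>H(z,u)$ for some $u$, the same computation gives $E_z^u(J-\varphi)_\tau<0$. This is again a contradiction. So $J$ is a viscosity solution.

### Uniqueness

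The next lemma takes the place of the nonlinear optimal stopping theorem in the partial comparison argument of [ETZ1].

**Lemma 3.** Let $Y\in C_b(\Lambda)$ satisfy $Y_1\le0<Y(z_0)$, where $z_0=(t,x)$. Then there is a point $z$, with time in $[t,1)$, such that $EY_\tau\le Y(z)$ for every rule at $z$.

*Proof.* Scale so that $|Y|\le1$. Suppose that every such $z$ has a rule with strictly positive gain $EY_\tau-Y(z)$. The same increments and waiting time can be used from any other starting point, stopping at time $1$ at the latest. By dominated convergence, the gain is continuous in the starting point. It therefore exceeds some $\delta_z>0$ on a neighbourhood $O_z$ of $z$.

Let $4m>0$ be the supremum of $EY_\tau$ over rules at $z_0$. The characteristics are bounded, so the laws of $(\tau,X_{\cdot\wedge\tau})$ are tight. Choose a compact set $K$, with times at least $t$, to which each of these laws gives mass at least $1-m$.

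The compact set $K'=K\cap\{Y\ge m\}$ contains no point with time $1$. Cover it by finitely many sets $O_{z_i}$. Any rule at $z_0$ with $EY_\tau\ge3m$ stops in $K'$ with probability at least $m$. On that event, continue with an independent copy of the rule for the first $O_{z_i}$ that contains the stopping point. This gives a new rule at $z_0$ and increases $EY_\tau$ by at least $m\min_i\delta_{z_i}$. That is impossible if the original rule is close enough to optimal. ∎

**Subsolutions lie below $J$.** Let $v$ be a subsolution with $v_1\le-\psi$, and let $\phi\in\mathcal S_t(\psi)$. Suppose that $v(t,x)>\phi(t,x)$. For small $\varepsilon>0$, put $\varphi=\phi+\varepsilon(1-s)$ and apply Lemma 3 to $Y=v-\varphi$. Then $\varphi+Y(z)$ touches $v$ from above at $z$, although $\mathcal H\varphi\le-\varepsilon$. This contradiction shows that $v_t\le\phi_t$. By (1), $v\le J$.

**Supersolutions lie above $J$.** Let $v$ be a supersolution with $v_1\ge-\psi$, and fix $u\in U_0$. Consider the cost that equals $-H(\cdot,u)$ at $u$ and $+\infty$ elsewhere. It satisfies (A), and its equation is $L^uw+H(\cdot,u)=0$. The function $-v$ is a subsolution of this equation.

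The preceding paragraph used only (A) and bounded continuous terminal data. Apply it to $-v$ and the new cost, with horizon $r$ and terminal value $-v_r$. The only law of finite cost has constant characteristics $u$, so
$$v(z)\ge E_z^u\Big[v_r-\int_t^rH(s,X,u)\,ds\Big]\qquad\text{for }z=(t,x),\ t\le r\le1.\tag{8}$$

Now let $P$ be any law of finite cost started at $z$. Since $\beta$ is positive definite, $dX=\alpha\,ds+\beta^{1/2}dW$ for a Brownian motion $W$. Divide $[t,1]$ into $n$ equal intervals. Let $u^n=(\alpha^n,\beta^n)$ be a fixed point of $U_0$ on the first interval. On each later interval, let it be the average of $u_s$ over the preceding one. Since $U_0$ is convex, $u^n$ takes values in $U_0$. Also $u^n\to u$ in $L^2(ds\otimes P)$.

Start $X^n$ at $z$, with $dX^n=\alpha^n\,ds+(\beta^n)^{1/2}dW$. Then $X^n\to X$ uniformly in probability. Applying (8) conditionally on each interval gives
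$$v(z)\ge E^P\Big[-\psi(X^n)-\int_t^1H(s,X^n,u_s^n)\,ds\Big].$$
Let $n\to\infty$ and take the supremum over $P$. This gives $v\ge J$ and proves (iii). ∎

## 5. Proof of (iv)

Let $\eta$ be a path that vanishes on $[0,t]$. The map $\omega\mapsto\omega_{\cdot\wedge t}+\eta$ pulls each set of $\mathcal G_t$ back to itself, and each increment after time $t$ back to a constant. So, by the definition of a semifiltration,
$$g\text{ is }\mathcal G_s\text{-measurable and }s\ge t\quad\Longrightarrow\quad\omega\mapsto g(\omega_{\cdot\wedge t}+\eta)\text{ is }\mathcal G_t\text{-measurable}.\tag{9}$$

By translation,
$$J_t(\omega)=\sup_PE^P\Big[-\psi(\omega_{\cdot\wedge t}+X)-\int_t^1H(s,\omega_{\cdot\wedge t}+X,u_s)\,ds\Big],$$
where $P$ ranges over the laws in $\mathcal P_t(\delta_0)$ with characteristics in $U_0$. By (9), the integrands are $\mathcal G_t$-measurable in $\omega$. They are continuous in $(s,X,u)$, and hence jointly measurable. By Fubini's theorem, each expectation is $\mathcal G_t$-measurable. Each is also continuous in $\omega$, so the supremum reduces to a countable one. Thus $J_t$ is $\mathcal G_t$-measurable.

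Let $\phi$ be a classical solution. If $\varphi$ touches $\phi$ from above at $z$, Itô's formula under $E_z^u$ gives $L^u\varphi(z)\ge L^u\phi(z)$ for every $u\in U_0$. Touching from below gives the reverse inequality. So $\phi$ is a viscosity solution, and $\phi=J$ by Section 4.

For $t<1$ and every $u=(\alpha,\beta)$ with $\beta\ge0$,
$$L^u\phi(t,\omega)=\lim_{r\downarrow t}\frac{E^u_{(t,\omega)}J_r-J_t(\omega)}{r-t}.$$
The right side is $\mathcal G_t$-measurable, by (9) and Fubini's theorem. Varying $u$ shows that $D\phi_t$ is $\mathcal G_t$-measurable.

Finally, $H^*(t,\omega,q)$ is a supremum over a countable dense subset of $U_0$, so it is $\mathcal G_t\otimes\mathcal B(U)$-measurable. Its gradient in $q$ exists by strict convexity. As a limit of difference quotients, the gradient has the same measurability. Substituting $q=D\phi_t$ proves (iv). ∎

## 6. Comparison with the printed statement and proof

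**Some regularity in $(s,x)$ is necessary.** Take $t=0$, $\rho=\delta_0$ and $\psi=0$. Let $H(s,x,u)=|u|^2+\mathbf 1_{\{x_0=0\}}$ for $\beta\ge0$, and let $H=+\infty$ otherwise. This cost satisfies [GL, Assumption 2.6], and $J_\psi(0,\rho)=-1$.

Every supersolution has $\partial_s\phi\le0$ on the dense set $\{x_0\ne0\}$, and hence everywhere. Along the zero path, this gives $\phi(0,0)\ge\phi(1,0)\ge0$. So the first equality in (1) fails.

**The dual value for an arbitrary cost.** Suppose that $H$ satisfies (A) except for lower semicontinuity. Let $\bar H$ be the supremum of all minorants of $H$ of the form $a(z)+q(z)\cdot u$, with $a$ and $q$ bounded and continuous. The tangent planes of $\kappa|u|^p-C$ are among these minorants, so $\bar H$ satisfies (A).

Since $L^u\phi$ has this form, $H$ and $\bar H$ have the same supersolutions. By (i), the dual value for $H$ equals the primal value for $\bar H$. Thus the identity $V=\mathcal V$ holds for $H$ exactly when replacing $H$ by $\bar H$ leaves the primal value unchanged.

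**The last assertion of (iv) fails at $t=1$.** Take $d=1$, $U_0=[-1,1]\times\{1\}$ and $H=\alpha^2/2$. Then $\phi_s=\log(2+e^{(s-1)/2}\cos X_s)$ is a classical solution, with $\psi=-\phi_1$. Let $\mathcal G_s=\sigma(X_s)$ for $s<1$, and let $\mathcal G_1=\sigma(\cos X_1)$. The drift at time $1$ is $-\sin X_1/(2+\cos X_1)$, which is not $\mathcal G_1$-measurable. This exception does not affect the optimal law.

**The Fenchel–Rockafellar step in [GL].** That step needs a point where a certain convex functional is finite and continuous in the strict topology. The functional is $+\infty$ unless one of its arguments, $g\in C_b(\Omega)$, satisfies $g\le\epsilon$.

The set $\{g\le\epsilon\}$ has empty interior in the strict topology. Indeed, continuous bumps of any fixed height whose supports escape to infinity converge strictly to zero. So the required point does not exist. In the present proof, separation takes place in the supremum norm, and Lemma 2 supplies countable additivity.
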